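\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}
\title[Elliptic Genera and Local Group Actions]{Elliptic Genera, Transgression and Local Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
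\maketitle

\begin{abstract}
We prove that the Witten genus of a closed string manifold vanishes if the manifold is covered by open sets carrying commuting actions of compact simple Lie groups, each with an infinite isotropy group somewhere. This extends the vanishing theorem of Liu, Dessai and H\"ohn from global to local symmetry. We deduce it from a theorem on local circle actions of positive level and apply it to the transgressed Witten form. We also show that the condition on the level cannot be dropped, by computing examples in terms of periods of cusp forms.
\end{abstract}

\section{Introduction}

Group actions impose strong conditions on the indices of Dirac operators. Atiyah and Hirzebruch [2] proved that the $\widehat A$-genus of a closed connected spin manifold with a nontrivial circle action vanishes. Witten [22] carried such questions over to the free loop space, and his rigidity conjectures were proved by Taubes, Bott--Taubes [5] and Liu [15]. The formal index of the Dirac operator on the loop space of a string manifold is the Witten genus. Liu [15] proved that it vanishes under a nontrivial circle action for which the equivariant first Pontryagin class comes from the classifying space of the circle. As Dessai and H\"ohn also found, it therefore vanishes under every nontrivial action of $SU(2)$ (cf. [9], [10]). This theorem accounts for the vanishing on homogeneous spaces and on many related manifolds, and Wiemeler [21] extended it to tori of large rank. Positive scalar curvature is not enough, even along the fibres of a bundle [14]. All these vanishing results need an action on the whole manifold, or on the fibres of a fibre bundle.

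Symmetry in geometry is often only local. A plumbing of disc bundles has rotations on each of its pieces, and these commute where the pieces meet. Commuting local torus actions arise from collapse with bounded curvature by the work of Cheeger and Gromov [6], and Lott [17] studied the $\widehat A$-genus under collapse. The usual proofs break down here, since there is no equivariant index. If one cuts the manifold into symmetric pieces, then the cuts contribute secondary terms. These are integrals of transgressed Witten forms of the kind introduced by Chen and Han [8], and higher transgressions appear where several pieces meet.

In this paper we prove that the vanishing theorem is nevertheless local. Suppose that a closed string manifold is covered by connected open sets $U_i$, that a compact simple Lie group acts nontrivially on each $U_i$ with an infinite isotropy group at some point, and that the actions commute on the overlaps. Then the Witten genus is zero (Theorem 4.2). There is no restriction on the isotropy types or on the number of open sets that meet. The result follows from a theorem on local circle actions (Theorem 4.1). In that theorem the integer in Liu's hypothesis becomes a quadratic form, which we call the level, and coefficients in loop group representations are allowed. One consequence is a vanishing theorem for the transgressed Witten form of a diffeomorphism (Corollary 4.1).

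The proof goes as follows. In Section 2 we turn $r$ local circle actions on $M$ into one global action of a torus $T$ of rank $r$, on a manifold with boundary $M\times T$. The construction is modelled on Lerman's cuts [13]. In Section 3 we set up sheaves of equivariant forms on the $r$-th power of an elliptic curve. They are a version of Grojnowski's equivariant elliptic cohomology [11], close to the de Rham model of Berwick-Evans and Tripathy [4]. In Section 4 we construct Thom forms in these sheaves, as Rosu [20] and Ando--Basterra [1] did in cohomology for the circle. The line bundles involved are those of Looijenga [16] (cf. [19]), and we fix the phases with the differential characters of Cheeger and Simons [7]. The Witten genus then appears as the coefficient of a class in the top coherent cohomology of the abelian variety, and this class is zero by cobordism. For $r=1$ this is the fact that no elliptic function has a single simple pole.

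Section 5 shows that some condition on the level is necessary. We glue string manifolds from two pieces with commuting semi-free circle actions. The transgressed terms no longer cancel, and the cuspidal part of the Witten genus is given by Zagier's generating series of period polynomials [23]. We do not know whether the assumption on isotropy groups can be removed from Theorem 4.2.

\section{Construction of a bounding manifold for local actions}

For a spin vector bundle we write $\lambda=p_1/2$. A string manifold is a spin manifold $M$ with $\lambda(TM)=0$.

\begin{definition}
Let $M$ be a closed manifold and $G_1,\dots,G_r$ compact connected Lie groups. A {\bf system of local actions} consists of open sets $U_i\subset M$, smooth actions of $G_i$ on $U_i$, and smooth functions $\phi_i\geq0$ on $M$ such that
\newline 1) for $i\neq j$, the set $U_i\cap U_j$ is invariant under $G_i$ and $G_j$, and the two actions commute on it;
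\newline 2) $\operatorname{supp}\phi_i\subset U_i$, the $\phi_i$ have no common zero, and $\phi_i|_{U_j}$ is $G_j$-invariant for all $i,j$.
\end{definition}

The second condition asks for an invariant partition of unity. For tori these are the $T$-structures of [6], with fixed points allowed.

Let $\FF=\CC$ or $\mathbb H$. Suppose that every $G_i$ is the unit sphere of $\FF$, and put $G=\prod G_i$. The set
$$B=\{(x,s)\in M\times[0,\infty):\ s\phi_i(x)\leq1\text{ for all }i\}$$
is compact. After multiplying the $\phi_i$ by generic constants, the faces $s\phi_i=1$ meet transversally, by Sard's theorem. Define
$$Y=(B\times G)/\sim,\qquad (x,s,t)\sim(gx,s,tg^{-1})\ \text{ for }g\in G_i\text{ if }s\phi_i(x)=1.$$
The group $G$ acts on $Y$ by left multiplication on $t$. Put $v_i=(1-s\phi_i(x))^{1/2}\,t_i$.

\begin{lemma}
$Y$ is a compact $G$-manifold with boundary $\{s=0\}=M\times G$, and $v:Y\to\FF^r$ is smooth and equivariant. The bundle $TM$ extends to an equivariant bundle $\cT$ on $Y$, and
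\begin{equation}\label{tangent}
TY\oplus\RR^r\cong\cT\oplus\RR\oplus\FF^r
\end{equation}
equivariantly. If the local actions lift to commuting actions on a principal bundle $P$ over $M$, then $P$ extends to an equivariant bundle $\cP$ on $Y$.
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,r\}$ let $U_I=\bigcap_{i\in I}U_i$. Consider the points with $x\in U_I$ and $v_j\neq0$ for $j\notin I$, and put $x'=(\prod_{i\in I}t_i)x$. The coordinates $(x',s,v)$ identify this set with an open part of
\begin{equation}\label{chart}
\{(x',s,v)\in U_I\times[0,\infty)\times\FF^r:\ |v_i|^2+s\phi_i(x')=1\text{ for all }i\}.
\end{equation}
This is a regular level set by transversality. The group $G$ acts linearly on $v$, and on $x'$ through $\prod_{i\in I}G_i$. Adding an index $i$ to $I$ replaces $x'$ by $(v_i/|v_i|)x'$. These maps glue the charts, the bundles $TU_I$ and the bundles $P|_{U_I}$. They also glue the tangent bundles of the ambient spaces in (\ref{chart}) to an extension of $\RR\oplus\FF^r$ by $\cT$, and they preserve the $r$ defining functions. This gives (\ref{tangent}).
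\end{proof}

For circles we write $T=(S^1)^r$ in place of $G$. We identify $H^4(BT;\ZZ)$ with the integral quadratic forms in $u=(u_1,\dots,u_r)$.

\begin{definition}
Let a system of local circle actions be lifted to a principal $K$-bundle $P$, with $K$ compact and connected, and let $\alpha\in H^4(BK;\ZZ)$. The system has {\bf level} $A\in H^4(BT;\ZZ)$ relative to $(P,\alpha)$ if $\cT$ has an equivariant spin structure with
$$\lambda(\cT)-\alpha(\cP)=A(u)\quad\text{in }H^4_T(Y;\ZZ).$$
The level is {\bf positive} if $A$ is positive semi-definite and the coefficient of every $u_i^2$ is positive. When no $P$ is mentioned, $K$ is trivial.
\end{definition}

For a global circle action $Y=M\times D^2$, and this is the hypothesis of [15]. For simple groups the level always exists.

\begin{proposition}
Let $M$ be a closed string manifold with a system of local actions of compact simple Lie groups. Assume that each $U_i$ is connected and that $G_i$ acts nontrivially on $U_i$ with an infinite isotropy group at some point. Then $M$ has a system of local circle actions of positive level.
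\end{proposition}

\begin{proof}
We may take $G_i$ simply connected. Let $\alpha_i$ be the generator of $H^4(BG_i;\ZZ)$ that is positive on a maximal torus. The pair $(U_i\times_{G_i}EG_i,U_i)$ is $3$-connected, and its fourth cohomology group is $\ZZ\alpha_i$. So $TU_i$ is equivariantly spin, and a fixed string structure on $M$ refines its equivariant class $\lambda$ to a relative class $k_i\alpha_i$. Restrict to a circle that fixes a point of $U_i$, with tangential weights $w$. We get $k_i\alpha_i=\frac12\sum w^2u^2$. The circle acts nontrivially, so $k_i>0$. This inequality survives restriction along a nontrivial homomorphism $SU(2)\to G_i$. Hence we may assume that $G_i=SU(2)$ and $k_i>0$.

Form $Y$ with $\FF=\mathbb H$. The sets $\{v_i=0\}$ are transverse submanifolds of codimension $4$. The group $G$ acts freely on their complement, with quotient homotopy equivalent to $M$. Thus $H^j_G(Y,M\times G)=0$ for $j<4$, and in degree $4$ this group is free on the Thom classes of the components of the sets $\{v_i=0\}$. The spin structure therefore extends equivariantly over $\cT$, and the relative class $\lambda(\cT)$ is a combination of these Thom classes. In the chart (\ref{chart}) with $I=\{i\}$, the map $(x',v_i)$ to $U_i\times\mathbb H$ shows that on every component of $\{v_i=0\}$ it is $k_i$ times the Thom class representing $\alpha_i$. Hence $\lambda(\cT)=\sum k_i\alpha_i$. The manifold $Y$ of the standard circles in the $G_i$ is a submanifold of this one, so their level is $\sum k_iu_i^2$.
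\end{proof}

\section{The Witten forms and theta functions}

Fix $\tau$ in the upper half plane. Put $\omega_1=2\pi\sqrt{-1}$, $\omega_2=\tau\omega_1$ and $\Lambda=\ZZ\omega_1+\ZZ\omega_2$. Let $\sigma$ be the Weierstrass function of $\Lambda$, and let $\eta:\CC\to\CC$ be the $\RR$-linear extension of its quasi-period map. Then
$$\sigma(x+\ell)=(-1)^{m+n+mn}e^{\eta(\ell)(x+\ell/2)}\sigma(x)\quad\text{for }\ell=m\omega_1+n\omega_2,$$
and $x/\sigma(x)=\exp(\sum_{k\geq4}2G_kx^k/k!)$. Here $k$ is even and $G_k=-B_k/2k+\sum_{n\geq1}\sum_{d|n}d^{k-1}e^{2\pi\sqrt{-1}n\tau}$. If $\pm x_j$ are the Chern roots of $TM\otimes\CC$, the Witten form $\Psi_W$ of [8] represents $e^{G_2p_1}\prod x_j/\sigma(x_j)$. So the Witten genus of a string manifold is
$$W(M)=\int_M\prod_j\frac{x_j}{\sigma(x_j)}.$$

Let $\Gamma$ be a lattice with an integral quadratic form $\kappa$, and put $(v,w)=\kappa(v+w)-\kappa(v)-\kappa(w)$. We let $\eta$ act on the second factor of $\Gamma_\CC=\Gamma\otimes\CC$ and write $E_\Gamma=\Gamma_\CC/(\Gamma\otimes\Lambda)$.

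\begin{definition}
A {\bf theta function of index $\kappa$} is an entire function on $\Gamma_\CC$ such that
\begin{equation}\label{theta}
f(v+\ell)=(-1)^{(m,n)}e^{(\eta\ell,\,v+\ell/2)}f(v)\quad\text{for }\ell=m\omega_1+n\omega_2,\ m,n\in\Gamma.
\end{equation}
It is a section of a line bundle $\cL_\kappa$ on $E_\Gamma$.
\end{definition}

For instance, $\prod_a\sigma(x_a)$ has index $\frac12\sum x_a^2$ on the lattice of integer vectors with even sum. This is the cocharacter lattice of a spin group, and the form is the restriction of $\lambda$. If $\kappa$ is positive semi-definite, the classical theta series of $\Gamma$ modulo its radical, multiplied by $\exp(\eta(\omega_1)\kappa/\omega_1)$, is a nonzero theta function of index $\kappa$.

A class $\alpha\in H^4(BK;\ZZ)$ gives a quadratic form on the cocharacter lattice of $K$. A Weyl invariant theta function $\psi$ of index $\alpha$ defines a characteristic class $\psi(P)$, and we put
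$$W(M;\psi)=\int_M\prod_j\frac{x_j}{\sigma(x_j)}\,\psi(P).$$
The normalized characters of positive energy loop group representations are functions of this kind, after multiplication by the same exponential factor [12]. When $\lambda(TM)=\alpha(P)$, these numbers are thus the twisted loop space indices of [15] and [8, Section 5], up to normalization.

\begin{lemma}
If $A$ is a positive level, there is an entire function $\theta$ on $\CC^r$ such that $\theta(0)\neq0$ and $\theta/\prod_i\sigma(u_i)$ satisfies (\ref{theta}) for $A$.
\end{lemma}

\begin{proof}
Let $f\neq0$ be a theta function of index $A$ and $\epsilon_1,\dots,\epsilon_r$ the standard basis. For $v\in\CC^r$ put
$$\theta(u)=f(u-v)\prod_i\sigma\bigl(u_i+(\epsilon_i,v)\bigr).$$
The shifts change the multiplier by $e^{-(\eta\ell,v)}$ and $e^{(\eta\ell,v)}$, which cancel. Since $(\epsilon_i,\epsilon_i)>0$, we have $\theta(0)\neq0$ for generic $v$.
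\end{proof}

Let $\ft$ be the Lie algebra of $T$ and $E_T=(\CC/\Lambda)^r$. Write a point of $E_T$ as $g=a\omega_1+b\omega_2$ with $a,b\in\RR^r/\ZZ^r=T$. For a $T$-manifold $X$ with finitely many isotropy groups, let $X^g$ be the set fixed by both $a$ and $b$. If $\zeta\in\ft_\CC=\CC^r$ is small, then $X^{g+\zeta}\subset X^g$, and $\zeta\in\ft_p\otimes\CC$ for every $p\in X^{g+\zeta}$. Here $\ft_p$ is the isotropy algebra.

We use the Cartan differential $d_u=d-\iota(u)$, normalized so that the equivariant Chern form of a character $w$ is $w(u)$. Define a $\ZZ/2$-graded complex of sheaves $\cE(X)$ on $E_T$ as follows. Its stalk at $g$ consists of the germs at $u=0$ of holomorphic maps from $\ft_\CC$ to the invariant forms on $X^g$ with support in some compact set. A section is a family $(\beta_g)$ of such germs with
\begin{equation}\label{sheaf}
\beta_{g+\zeta}(u)=\beta_g(u+\zeta)|_{X^{g+\zeta}}\quad\text{for small }\zeta.
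\end{equation}
Sections pull back along proper equivariant maps and extend by zero from invariant open sets. A section of $\cE(X)\otimes\cL_\kappa$ is a family indexed by $\tilde g\in\ft_\CC$ that obeys (\ref{theta}) in the variable $\tilde g+u$. Since $E_T$ has finite cohomological dimension, quasi-isomorphisms of these periodic complexes induce isomorphisms in hypercohomology.

Let $L$ be an equivariant Hermitian line bundle with an invariant connection and equivariant Chern form $x$. Let $\vartheta$ be its angular form, so that $d_u\vartheta=-x$. Let $\rho$ be a function of the radius with compact support that equals $1$ near $0$. Then
$$U_L=\rho x-d\rho\wedge\vartheta$$
is a closed equivariant Thom form, and its restriction to the zero section is exactly $x$.

Let $R$ be a sum of a trivial real representation and nontrivial characters $w$. Let $\cL_R$ be the line bundle of which $\prod_w\sigma(w(u))$ is a section. Define a closed section $U_R$ of $\cE(R)\otimes\cL_R$. Its germ at $\tilde g$ is the product of a Thom form of the trivial summand with
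$$\prod_{w(\tilde g)\in\Lambda}U_{w}\,\frac{\sigma(w(\tilde g+u))}{w(u)}\prod_{w(\tilde g)\notin\Lambda}\sigma(w(\tilde g+u)).$$

\begin{lemma}
Multiplication by $U_R$ is a quasi-isomorphism $\cO\to\cE(R)\otimes\cL_R$, up to a shift of parity. Hence every closed global section of $\cE(R)\otimes\cL_R$ has a class in $H^*(E_T,\cO)$, which is zero if the section is exact.
\end{lemma}

\begin{proof}
Filter the stalk at $g$ by form degree. By the Poincar\'e lemma with compact supports, integration over $R^g$ identifies its cohomology with $\cO_g$. The integral of $U_R$ is a unit of $\cO_g$.
\end{proof}

\section{Transgression and vanishing theorems}

We first construct Thom forms for bundles of constant level. Let $X$ be a compact $T$-manifold, possibly with boundary. Let $\xi=\bigoplus_aL_a$ be a sum of equivariant line bundles with an equivariant spin structure, and assume that the trivial bundles with weights $u_1,\dots,u_r$ are among the $L_a$. Let $\cP'$ be an equivariant principal torus bundle, and $\psi$ a theta function of index $\alpha$ on its cocharacter lattice. Assume that
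\begin{equation}\label{const}
\lambda(\xi)+\alpha(\cP')=Q(u)\quad\text{in }H^4_T(X;\ZZ)
\end{equation}
for a quadratic form $Q$.

The spin lift of $\xi$, the bundle $\cP'$ and the product bundle $X\times T$ together form an equivariant principal bundle for a torus $T_\Gamma$ with lattice $\Gamma$. With invariant connections, trivial on the last factor, its Chern form is $c=(x,y,u)$. Put
$$\kappa(x,y,u)=\tfrac12\sum_ax_a^2+\alpha(y)-Q(u).$$
Then (\ref{const}) says that $\kappa(c)=0$ in $H^4_T(X;\ZZ)$. For $p\in X$, the action on the fibre gives a homomorphism $\varphi_p:T_p\to T_\Gamma$. Thus $p\in X^g$ determines a point $\varphi_p(g)\in E_\Gamma$, which is locally constant in $p$.

\begin{lemma}
The connections can be chosen so that the form $(\varphi_p(\zeta),c)$ vanishes identically on the zero set of every $\zeta\in\ft$.
\end{lemma}

\begin{proof}
Write $\kappa(c)=d_uH$ with $H=H_3+\sum u_iH_{1,i}$, where the first subscript is the form degree. Change the connection on the trivial summand of weight $u_i$ so that its Chern form becomes $u_i+d_ua_i$, where $a_i=-H_{1,i}$. The new primitive is
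$$H+\sum_i\Bigl(u_ia_i+\frac12a_i\wedge d_ua_i\Bigr)=H_3+\frac12\sum_i\bigl(a_i\wedge da_i-a_i\,\iota(u)a_i\bigr).$$
Call it $H'$. On the zero set of $\zeta$ both $\partial_\zeta H'$ and $\iota(\zeta)H'$ vanish. Hence so does $\partial_\zeta(d_uH')=\partial_\zeta\kappa(c)=(\varphi_p(\zeta),c)$.
\end{proof}

For $v,w\in\Gamma_\CC$ put $[v,w]=(\eta v,w)-(\eta w,v)$. By Legendre's relation this is purely imaginary. The next lemma is the only place where (\ref{const}) is needed with integer coefficients.

\begin{lemma}
There is a $U(1)$-valued function $\nu(p,\gamma)$ of a point $p\in X^g$ and a lift $\gamma\in\Gamma_\CC$ of $\varphi_p(g)$, for all $g$, which is locally constant in $p$ and satisfies $\nu(p,0)=1$ and
\begin{align}
\nu(p,\gamma+\ell)&=(-1)^{(m,n)}e^{-[\ell,\gamma]/2}\,\nu(p,\gamma), &&\ell=m\omega_1+n\omega_2,\label{nu1}\\
\nu(p,\gamma+\delta)&=e^{-[\gamma,\delta]/2}\,\nu(p,\gamma), &&\delta\in\varphi_p(\ft_p\otimes\CC).\label{nu2}
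\end{align}
\end{lemma}

\begin{proof}
Rule (\ref{nu1}) defines a line bundle on $E_\Gamma$. The form $\frac12[\gamma,d\gamma]$ is a connection on it, and (\ref{nu2}) is parallel transport. Consider loops $(p(s),g(s))$ with $p(s)\in X^{g(s)}$, made of segments on which either $p$ or $g$ is constant, and parametrized smoothly. It suffices to show that the holonomy along $\varphi_{p(s)}(g(s))$ is trivial for every such loop. We then define $\nu$ by parallel transport, starting from $g=0$ wherever this can be reached.

Regard $E_\Gamma$ as the space of flat $T_\Gamma$-bundles on a $2$-torus $\Sigma$. Let $\widehat\kappa$ be the Cheeger--Simons character of $\kappa$ [7]. Evaluate it on the Poincar\'e bundle over $\Sigma\times E_\Gamma$ and integrate over $\Sigma$. We get a differential character on $E_\Gamma$ with curvature $\pm(da,db)$, where $\gamma=a\omega_1+b\omega_2$. It vanishes on the straight loops from $0$ to $m\omega_1$ or $m\omega_2$, because there the bundle and its connection are pulled back from a surface. With a suitable orientation of $\Sigma$, our holonomy has the same curvature, and it is also trivial on these loops. They generate $H_1(E_\Gamma)$. So the holonomy of any loop is given by $\widehat\kappa$ on $\Sigma\times S^1$.

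This value depends only on the loop of flat bundles. Indeed, two connections that induce the same loop differ, after an isomorphism, by a form $h\,ds$. This changes $\widehat\kappa$ by the integral of $(h\,ds,F)+\frac12(h\,ds,d(h\,ds))$, where $F$ is the normalized curvature. The integrand is zero since $F$ vanishes on the slices.

Now $g(s)$ defines a $T$-bundle with connection on $\Sigma\times S^1$, flat on the slices. The points $p(s)$ define a section of the associated $X$-bundle which is parallel on the slices. By [18], the connection is pulled back from a product $S_N$ of $r$ spheres of large odd dimension. We obtain a map from $\Sigma\times S^1$ to $X_N=X\times_TS_N$. Under it, the $T_\Gamma$-bundle on $X_N$ induces the loop $\varphi_{p(s)}(g(s))$.

By (\ref{const}), the character $\widehat\kappa$ on $X_N$ is given by a global $3$-form. The Cartan model computes the real cohomology of $X_N$ in degrees at most $4$, so this form may be taken to come from a Cartan form $H_3+\sum u_iH_{1,i}$. Its pullback is obtained by substituting the covariant derivative of the section into the forms, and the curvature of the $T$-bundle for $u$. Both are divisible by $ds$, and each term has at least two such factors. So the pullback is zero, and the holonomy is trivial.
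\end{proof}

\begin{proposition}
Under (\ref{const}) there is a closed section $U$ of $\cE(\xi)\otimes\cL_Q$ whose germ at $0$ is $\psi(y)\prod_aU_{L_a}\sigma(x_a)/x_a$.
\end{proposition}

\begin{proof}
Let $\tilde g\in\ft_\CC$ lift $g$. On a component of $X^g$ choose a lift $\gamma=((\gamma_a),\gamma',\tilde g)$ of $\varphi_p(g)$. Over this component $\xi^g$ is the sum of the $L_a$ with $\gamma_a\in\Lambda$. Put $e_\gamma(c)=\nu(p,\gamma)e^{-(\eta\gamma,\,c+\gamma/2)}$ and
$$U_{\tilde g}=e_\gamma(c)\,\psi(\gamma'+y)\prod_{\gamma_a\in\Lambda}U_{L_a}\frac{\sigma(\gamma_a+x_a)}{x_a}\prod_{\gamma_a\notin\Lambda}\sigma(\gamma_a+x_a).$$
This is closed and holomorphic in $u$. By (\ref{nu1}),
$$e_{\gamma+\ell}(c)=(-1)^{(m,n)}e^{-(\eta\ell,\,\gamma+c+\ell/2)}e_\gamma(c).$$
Comparing with (\ref{theta}), we see that $U_{\tilde g}$ is independent of the lifts $\gamma_a$ and $\gamma'$, and that it transforms with index $Q$ in $\tilde g$.

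It remains to check (\ref{sheaf}). On $X^{g+\zeta}$ we have $c(u+\zeta)=c(u)+\delta$ with $\delta=\varphi_p(\zeta)$. Since $\eta\zeta$ also lies in $\ft_p\otimes\CC$, Lemma 4.1 gives $(\eta\delta,c)=0$. Differentiating in $u$ gives $(\eta\delta,\delta)=0$. Together with (\ref{nu2}), this yields $e_{\gamma+\delta}(c)=e_\gamma(c+\delta)$. Finally, suppose that $\gamma_a\in\Lambda$ and $\delta_a\neq0$. Then $\xi^{g+\zeta}$ lies in the zero section of $L_a$, where $U_{L_a}$ cancels the denominator $x_a$. This proves (\ref{sheaf}).
\end{proof}

We can now prove the main result.

\begin{theorem}
Let $M$ be a closed manifold with a system of local circle actions that has positive level relative to $(P,\alpha)$. Then $W(M;\psi)=0$ for every Weyl invariant theta function $\psi$ of index $\alpha$. In particular, the Witten genus of a manifold with a system of positive level vanishes.
\end{theorem}

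\begin{proof}
Let $A$ be the level and $\theta$ the function of Lemma 3.1. Choose an equivariant embedding of $Y$ in $\CC^r\times R_1\times[0,\infty)$ whose first and last components are $v$ and $s$. We take for $R_1$ the sum of a trivial representation and a complex representation that is equivariantly spin, such that the normal bundle $\mathcal N$ has even rank. By (\ref{tangent}), $\mathcal N$ is equivariantly spin and $\lambda(\mathcal N)=\lambda(R_1)-\lambda(\cT)$.

We split the bundles by the transfer of Becker and Gottlieb [3]. Let $\pi:Y'\to Y$ be the fibre product of the full flag bundles of $\mathcal N$ and $\cP$. Its fibre has Euler characteristic $\chi>0$. Over $Y'$, the bundle $\mathcal N$ is a sum of line bundles and $\cP$ reduces to a torus bundle $\cP'$. Embed $Y'$ equivariantly in $Y\times R'$ over $Y$, where $R'$ is a complex spin representation containing $\CC^r$. If $\mathcal N'$ is the normal bundle of this embedding, then $\mathcal N'\oplus T_\pi=R'$. Put
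$$R_2=R_1\oplus R',\qquad R=\CC^r\oplus R_2,\qquad \xi=\pi^*\mathcal N\oplus R'.$$
Then (\ref{const}) holds on $Y'$ with $Q=\lambda(R_2)-A$. So $\theta U$ is a closed section of $\cE(\xi)\otimes\cL_R$.

A tubular neighbourhood of $Y'$ in $R\times[0,\infty)$ is the subbundle $\pi^*\mathcal N\oplus\mathcal N'$ of $\xi$. Restrict $\theta U$ to it and extend by zero. Let $\beta$ be the restriction of the result to $R\times\{0\}$. Integration over $[0,\infty)$ gives a global primitive of $\beta$. Hence
\begin{equation}\label{zero}
[\beta]=0\quad\text{in }H^*(E_T,\cO).
\end{equation}

We compute $[\beta]$ in another way. For a thin neighbourhood, $\beta$ is supported in $R^\times=(\CC\setminus0)^r\times R_2$. Equivariantly $R^\times=T\times S$, with $S=(0,\infty)^r\times R_2$ and $T$ acting on the first factor. So $\cE(R^\times)$ is supported at $0\in E_T$. Its stalk there is the Koszul complex of $u_1,\dots,u_r$ with coefficients in the compactly supported forms on $S$. The cohomology is one-dimensional, and is detected by setting $u=0$ and integrating over $S$.

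The slice $S$ meets $\partial Y=M\times T$ transversally in $M$. Restricting the Thom form of $\xi$ to the subbundle contributes the Euler class of $T_\pi$, and $\mathcal N|_M$ is stably inverse to $TM$. Therefore
$$\int_S\beta_0(0)=\pm\chi\,\theta(0)\,W(M;\psi).$$
Let $b_i$ be the closed section for the $i$-th factor $\CC$ whose germ at the origin of $\CC/\Lambda$ is $d\rho(|v_i|)$, and whose other germs are zero. Then $b=b_1\cdots b_rU_{R_2}$ is also a section of $\cE(R^\times)\otimes\cL_R$, and its integral over $S$ is $\pm1$. Consequently
\begin{equation}\label{class}
[\beta]=\pm\chi\,\theta(0)\,W(M;\psi)\,[b].
\end{equation}

Near the origin $b_i=d_u\rho$. On the punctured neighbourhood the fixed set is $\{0\}$, and the section $\rho$ equals $1=U_{\CC}/\sigma(u_i)$. So the class of $b_i$ in $H^1(\CC/\Lambda,\cO)$ is, up to sign, that of the principal part $1/u_i$. It is nonzero, since an elliptic function cannot have exactly one simple pole. The class $[b]$ is the external product of these classes, so it generates $H^r(E_T,\cO)$ by the K\"unneth formula. Now (\ref{zero}) and (\ref{class}) give $W(M;\psi)=0$.
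\end{proof}

Combining Theorem 4.1 with Proposition 2.1 gives the local form of the theorem of Liu, Dessai and H\"ohn.

\begin{theorem}
Let $M$ be a closed string manifold with a system of local actions of compact simple Lie groups $G_i$ on connected open sets $U_i$. Assume that each $G_i$ acts nontrivially, with an infinite isotropy group at some point. Then the Witten genus of $M$ vanishes.
\end{theorem}

The simplest case concerns a string manifold $W_1\cup W_2$ glued along a hypersurface. If the two connected pieces have such actions, and these commute on the hypersurface, then the Witten genus is zero. Neither action needs to extend over the other piece. In odd dimensions we obtain the following statement on the form $\mathrm{CS}\Psi_W$ of [8].

\begin{corollary}
Let $L$ be a closed connected string manifold of dimension $4k-1$ with $H^1(L;\ZZ/2)=0$ and $H^3(L;\ZZ)=0$. Let $f$ be an orientation preserving diffeomorphism of $L$. Suppose that there are nontrivial $SU(2)$-actions $\rho_0,\dots,\rho_m$ on $L$, each with an infinite isotropy group, such that $\rho_j$ commutes with $\rho_{j+1}$ and $\rho_m=f\rho_0f^{-1}$. Then for every connection $\nabla$ on $TL$,
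$$\int_L\mathrm{CS}\Psi_W(\nabla,f^*\nabla,\tau)=0.$$
\end{corollary}

\begin{proof}
Up to sign, the integral is the Witten genus of the mapping torus of $f$. This is a string manifold by the Wang sequence. For $m=0$ it has a global action. Otherwise we pass to its threefold cover and may assume that $m\geq3$. Cover the base circle by $m$ consecutive intervals and let $\rho_j$ act over the $j$-th one. Theorem 4.2 applies.
\end{proof}

\begin{remark}
Let $k\geq6$ be even and let $M$ be a closed $(2k-1)$-connected $4k$-manifold. Then $W(M)$ is a combination of $G_k^2$ and $G_{2k}$ whose coefficients determine the two Pontryagin numbers of $M$. These forms are linearly independent, since $B_k\neq B_{2k}$. So $M$ has no system as in Theorem 4.2 unless both numbers vanish. On the other hand, a plumbing of $2k$-disc bundles with structure group $SO(2k-3)$ carries commuting local $SO(3)$-actions. If such a plumbing is closed up by a disc and has a nonzero Pontryagin number, then these actions cannot be completed over the disc to a system as in Theorem 4.2.
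\end{remark}

\section{Some discussions on the level and periods of cusp forms}

In this section we compute the Witten genus for some systems that have no level. Fix an even $k\geq12$ and put $d=k-2$. For a normalized Hecke eigenform $f$ in the space $S_k$ of cusp forms, let $r_f^+$ and $r_f^-$ be the even and odd parts of
$$r_f(X)=\int_0^{\sqrt{-1}\infty}f(\tau)(\tau-X)^d\,d\tau.$$
By the Eichler--Shimura theorem, the $r_f^-$ are linearly independent. The Kronecker function is
$$\mathcal K(a,b)=\frac{a+b}{ab}\exp\Bigl(\sum_{n\geq2\text{ even}}\frac{2G_n}{n!}\bigl(a^n+b^n-(a+b)^n\bigr)\Bigr).$$
Zagier's theorem [23] states that the coefficient of $t^d$ in $\mathcal K(Xt,Yt)\mathcal K(t,-XYt)$ is
\begin{equation}\label{zagier}
\sum_fR_f(X,Y)\,f+R_0(X,Y)\,G_k.
\end{equation}
Here $R_0$ is a Laurent polynomial, and $R_f$ is a nonzero multiple of $r_f^+(X)r_f^-(Y)+r_f^-(X)r_f^+(Y)$.

Let $V_d$ be the degree $d$ part of $\QQ[e_1,x_1,e_2,x_2]/(e_1x_1+e_2x_2)$. Setting $(e_1,x_1,e_2,x_2)=(-Y,X,1,XY)$ identifies it with the polynomials of degree at most $d$ in each of $X$ and $Y$. Let $w_i$ exchange $e_i$ and $x_i$, and put $\Alt=(1-w_1)(1-w_2)$. Let $S$ be the substitution $X\mapsto X+1$, so that $Sx_1=x_1+e_2$ and $Sx_2=x_2-e_1$. A {\bf cycle} is a finitely supported family $(\gamma_j)_{j\in\ZZ}$ of linear forms on $V_d$ with
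$$\gamma_j\circ w_i=-\gamma_j,\qquad\sum_j\gamma_j\circ S^j=0.$$

\begin{theorem}
For every nonzero cycle there is a closed string manifold $M$ of dimension $2k$ with a system of two local semi-free circle actions such that
$$W(M)=c_0G_k+c\sum_f\sum_j\gamma_j(R_f)\,f,\qquad c_0,c\in\QQ,\ c\neq0.$$
The cuspidal parts of these Witten genera span $S_k$.
\end{theorem}

\begin{proof}
\emph{The local model.} For a Hermitian bundle $E\to Z$ of rank $2$, let $\fs E$ be the bundle of traceless Hermitian endomorphisms, and put $\mu(v)=vv^*-|v|^2/2$. If a section $s$ of $\fs E$ is transverse to zero, then $\{v\in E:\mu(v)=s\}$ is a manifold with a semi-free circle action and quotient $Z$. Its stable tangent bundle is $TZ+[E]$, where $[E]=E-\fs E$. The class $[E]$ is canonically trivial off the fixed set. It is spin, and $\lambda[E]=c_2(E)$.

\emph{The middle piece.} Let $\mathfrak F$ be the homotopy fibre of $c_2(N_1)+c_2(N_2):BU(2)^2\to K(\ZZ,4)$. Let $\mathfrak B$ be that of $e_1x_1+e_2x_2:(\CC P^\infty)^4\to K(\ZZ,4)$. Both are simply connected with $H^3(\,\cdot\,;\ZZ)=0$. Their rational cohomology rings are the polynomial rings modulo the given class.

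Rational bordism is rational homology. So, after scaling the cycle, for each $\gamma_j\neq0$ we find a closed $(2k-8)$-manifold $F_j\to\mathfrak F$ with a stable framing of $TF_j\oplus\fs N_1\oplus\fs N_2$, such that $\gamma_j$ is integration over $\Sigma_j=P(N_1)\times_{F_j}P(N_2)$. Here $e_i$ and $x_i$ are the classes of the tautological line $\ell_i$ and its complement. By surgery we make $F_j\to\mathfrak F$ $4$-connected. The manifold $\Sigma_j$ is framed. Map it to $\mathfrak B$ by the line bundles
$$\ell_1,\qquad m_1=\ell_1^\perp\otimes\ell_2^{\,j},\qquad\ell_2,\qquad m_2=\ell_2^\perp\otimes\ell_1^{-j}.$$
By the cycle condition, after a further scaling, $\bigsqcup\Sigma_j$ bounds a framed manifold $Z$ with a $4$-connected map to $\mathfrak B$. Let $\widetilde Z=S(\ell_1)\times_ZS(\ell_2)$. Its boundary is $\bigsqcup S(N_1)\times_{F_j}S(N_2)$. Attaching along this corner, form the $T^2$-manifold
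$$C=\bigl(\widetilde Z\times[-1,1]\bigr)\cup\bigsqcup_jD(N_1)\times_{F_j}D(N_2).$$
Its quotient is framed. It has two boundary components, $L_1=\widetilde Z\cup\bigsqcup D(N_1)\times_{F_j}S(N_2)$ and the symmetric $L_2$. The spaces $C$, $L_1$ and $L_2$ are simply connected.

The Borel construction of $C$ is the union of $Z$ and the $F_j\times BT^2$ along the $\Sigma_j$, with $u_i=-e_i$ on $Z$. As $\Sigma_j$ is simply connected and $H^3(\Sigma_j;\ZZ)=0$, classes of degree $2$ or $4$ are determined on the pieces. Thus $C$ is equivariantly spin. Define $h_1,h_2\in H^2_{T^2}(C;\ZZ)$ by $h_i=c_1(m_i)$ on $Z$, and by
$$h_1=c_1(N_1)+u_1-ju_2,\qquad h_2=c_1(N_2)+u_2+ju_1$$
on $F_j\times BT^2$. The equivariant class $\lambda(TC)$ is zero on $Z$. On $F_j\times BT^2$ it is $\sum_iu_i(c_1(N_i)+u_i)$. Hence
\begin{equation}\label{anom}
\lambda(TC)=u_1h_1+u_2h_2,
\end{equation}
and $C$ is a string manifold.

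We also have $H^3(L_1;\ZZ)=0$. Indeed, the Serre spectral sequence gives $H^3(S(N_2))=0$. It shows that $H^3(\widetilde Z)$ is infinite cyclic, generated by the class coming from the relation $e_1x_1+e_2x_2=0$. This class is nonzero on a fibre $S^3\times S^3$ of $\partial\widetilde Z$. Since $H^2(S(N_2))\to H^2(S(N_1)\times_{F_j}S(N_2))$ is onto, the Mayer--Vietoris sequence gives the claim.

\emph{The two ends.} Let $P_1$ be the quotient of $L_1$ by the first circle. It is a circle bundle over the framed manifold $L_1/T^2$. The bundle $\ell_2$ is trivialized on $P_1$. So $\ell_1\oplus m_1$ and the bundles $N_1$ glue to a bundle $E_1$ on $P_1$, and $L_1$ is the local model of $E_1$ for the evident section $s$. Equivariantly for the first circle,
$$\lambda(TL_1)=c_2(E_1)+u_1(c_1(E_1)+u_1),\qquad h_1=c_1(E_1)+u_1.$$
By (\ref{anom}), $c_2(E_1)$ pulls back to zero in the equivariant cohomology of $L_1$. The fixed set $\bigsqcup S(N_2)$ has $H^1=0$, so this pullback is injective in degree $4$ by the Leray spectral sequence. Hence $c_2(E_1)=0$.

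The homotopy fibre of $c_2:BU(2)\to K(\ZZ,4)$ has rational cohomology $\QQ[c_1]$. The class $c_1(E_1)$ comes from $L_1/T^2$, so its top power vanishes. Therefore some number $m$ of copies of $P_1$ bound a framed manifold over which $E_1$ extends with $c_2=0$. Extend $s$ transversally. The local model is a string manifold $W_1$ with a circle action and boundary $mL_1$. In the same way we get $W_2$, with a common $m$. Put
$$M=W_1\cup mC\cup W_2.$$
The $L_i$ are simply connected with $H^3(L_i;\ZZ)=0$, so $M$ is a string manifold. The $i$-th circle acts on the interior of $W_i\cup mC$, and these two actions form a system.

\emph{The Witten genus.} The fixed sets $M_1$ and $M_2$ of the two circles are closed submanifolds of codimension $4$. They meet transversally in $F=m\bigsqcup F_j$. Call their normal bundles $N_1$ and $N_2$, and put $t_i=c_2(N_i)$. The stable tangent bundle of $M$ is $[N_1]+[N_2]$, each term being supported near its fixed set. If $N_i$ has Chern roots $y,y'$, it follows that the $n$-th power sum of the Pontryagin roots of $M$ is
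$$s_n=\sum_{i=1,2}(M_i\to M)_*\,\frac{y^{2n}+y'^{2n}-(y-y')^{2n}}{yy'}.$$
On $M_1$, the class $t_1$ vanishes over $W_1$ and equals $-t_2$ on the disc bundles $D(N_2)$. Since $H^3(S(N_2))=0$, it is minus the Poincar\'e dual of $F$ in $M_1$. The same holds with the indices exchanged. Expanding, we find that every monomial $s_I$ with at least two factors satisfies
\begin{equation}\label{dec}
\int_Ms_I=\int_F\frac{s_I|_F}{t_1t_2}.
\end{equation}
The quotient is taken in the domain $H^*(\mathfrak F;\QQ)$.

The one monomial not covered by (\ref{dec}) enters $W(M)$ with a multiple of $G_k$. Let $\Psi$ be the Witten class of $[N_1]+[N_2]$ and $\delta=(e_1-x_1)(e_2-x_2)$. By the definition of $\mathcal K$,
$$\frac{\delta\,\Psi}{t_1t_2}=\mathcal K(e_1,-x_1)\,\mathcal K(e_2,-x_2).$$
The right side is $-\mathcal K(Xt,Yt)\mathcal K(t,-XYt)$ at $(e_1,x_1,e_2,x_2)=t(-Y,X,1,XY)$. Also $\int_{\Sigma_j}\delta\,\omega=4\int_{F_j}\omega$ for a class $\omega$ on $F_j$. Taking cuspidal parts in (\ref{zagier}) and (\ref{dec}) gives the formula for $W(M)$. The last display also shows that $w_iR_f=-R_f$.

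\emph{The span.} Suppose that $\Theta_0=\sum_fa_fR_f$ is annihilated by $\sum_j\gamma_j$ for every cycle. We must show that all $a_f$ vanish. Apply linear duality to the cycles supported in $\{0,\dots,d\}$. We get $\Theta\in V_d\otimes\CC$ with $\Alt(S^j\Theta)=4\Theta_0$ for these $j$. The left side is a polynomial of degree at most $d$ in $j$, so this holds for all $j$.

For a polynomial $p(Y)$ we have
\begin{equation}\label{alt}
\Alt p=p(Y)-p(-X)-(XY)^dp(1/X)+(XY)^dp(-1/Y).
\end{equation}
Suppose that $\Theta$ has degree $n\geq1$ in $X$, with leading coefficient $p(Y)$. The coefficient of $j^n$ gives $\Alt p=0$, so $p=a+bY^d$ by (\ref{alt}). All shifts of $(X-Y)^n$ are fixed by $w_1$, and all shifts of $Y^{d-n}(1+XY)^n$ are fixed by $w_2$. Subtracting $a$ times the first and $b$ times the second lowers the degree of $\Theta$ without changing $\Alt(S^j\Theta)$. Hence we may assume that $\Theta=p(Y)$.

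By (\ref{alt}), $\Theta_0$ then contains no monomial $X^aY^b$ with $0<a,b<d$. Its coefficient of $Y^2$ is therefore zero, being odd in $X$. That coefficient is a sum of nonzero multiples of $a_fL(f,k-3)\,r_f^-(X)$. The Euler product of $L(f,s)$ converges absolutely at $s=k-3$, so $L(f,k-3)\neq0$. The $r_f^-$ are linearly independent, and so all $a_f=0$.
\end{proof}

Equation (\ref{anom}) shows where Theorem 4.1 fails for these manifolds. The classes $h_i$ do not come from $BT^2$, so the equivariant class $\lambda$ is not a fixed quadratic form in $u$.

\end{document}
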